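# A monotone adversary raises the community detection threshold by a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moitra, Perry and Wein showed that a monotone ("helpful") adversary can make partial recovery in the two-community stochastic block model impossible slightly above the Kesten–Stigum threshold $d\theta^2=1$. Their gap is exponentially small in the average degree $d$, and they asked whether recovery against such an adversary is possible at $d\theta^2=1+o_d(1)$. We show that it is not. For all large $d$, bounded or growing, a monotone adversary makes partial recovery impossible whenever $d\theta^2\le 1.01$. It also makes the graph contiguous to an Erdős–Rényi graph, so the communities cannot even be reliably detected. The constant $1.01$ cannot be raised above $4\log2$.

## 1. Introduction

In the model $\mathrm{SBM}(n,d,\theta)$, with $0\le\theta\le1$, the labels $\sigma\in\{\pm1\}^n$ are uniform. Given $\sigma$, each pair $ij$ is an edge of $G$ independently with probability $d(1+\theta\sigma_i\sigma_j)/n$. In the notation of [MPW], $d=k$ and $\theta=1-2\varepsilon$.

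A *monotone adversary* [FK] sees $(\sigma,G)$. It may add any edges inside the communities and delete any edges between them, possibly at random. Call its output $G'$. Equivalently, an adversary is a coupling of $G$ and $G'$, given $\sigma$, in which only these changes occur.

We say that $(d,\theta)$ is *hidden* if there is a monotone adversary such that every estimator $x(G')\in\{\pm1\}^n$ has $\langle x,\sigma\rangle/n\to0$ in probability. The semirandom threshold is
$$\Lambda(d)=\sup\{d\theta^2:(d,\theta)\text{ is hidden}\}.$$

### Previous results

Without an adversary, partial recovery is possible exactly when $d\theta^2>1$ [MNS1, MNS2, Mas]. The main theorem of Moitra, Perry and Wein is the following.

**Theorem [MPW].** *$\Lambda(d)>1$ for every $d>1$.*

Their adversary acts only at vertices of degree two, and the gap computed in their Appendix A is $e^{-d+O(\log d)}$. To my knowledge this has remained the best lower bound. Known algorithms that tolerate monotone changes require $d\theta^2$ to exceed a large constant [MPW, MMV, LM]. The robust algorithms that work for all $d\theta^2>1$ [DdNS, HHMRS] face a different adversary, which has a small linear budget of edge changes.

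Montanari and Sen [MS] proved that, without an adversary, a semidefinite program detects the communities when $d\theta^2\ge1+o_d(1)$. Section 7.1 of [MPW] asks whether this carries over to partial recovery in the semirandom model.

### New results

**Theorem 1.** *There is an absolute constant $d_0$ with the following property. Let $d=d(n)$ and $\theta=\theta(n)\ge0$ satisfy $d_0\le d=o(n)$ and*
$$d\theta^2\le1.01 .$$
*Then there is a monotone adversary for $\mathrm{SBM}(n,d,\theta)$ such that:*

1. *Every estimator has $\langle x(G'),\sigma\rangle/n\to0$ in probability.*
2. *Every sequence of events of probability $o(1)$ under $G(n,d/n)$ has probability $o(1)$ for $G'$. In particular, no test distinguishes $G'$ from $G(n,d/n)$ with vanishing error.*

This answers the question of [MPW] negatively, for all algorithms. It also shows that the test of [MS] is not robust to monotone changes near its threshold.

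**Theorem 2.** *For every $d_1>1$ we have $\inf_{d\ge d_1}\Lambda(d)>1$. For every $d$ we have $\Lambda(d)\le4\log2$. In particular,*
$$1.01\le\Lambda(d)\le4\log2<2.78\qquad(d\ge d_0).$$

Thus the gap $\Lambda(d)-1$ is of constant order. The restriction $d_1>1$ is necessary, since $\Lambda(d)\le d$. The upper bound combines standard arguments and is included to show that the order is right.

I have not optimized $1.01$ or computed $d_0$, and the exact value of $\Lambda(d)$ remains open. Our adversary both adds and deletes edges, whereas that of [MPW] only deletes them.

### The idea

This paragraph is motivation only. The *field* of a vertex is its number of same-community neighbours minus its number of other neighbours, divided by $\sqrt d$. Heuristically, if the fields have mean $m$ and variance $V$, the communities are visible when $m+V>2$. In the block model $m=\theta\sqrt d$ and $V=1$. Now condition on no field lying more than about $L$ below the mean. This event is increasing, so a monotone adversary can produce the conditioned law. With $\kappa=\varphi(L)/\Phi(L)$, the conditioning raises $m$ by $2\kappa$ and lowers $V$ by more than $L\kappa$. For $L>2$ it therefore helps to hide the communities.

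The proof uses a smoothed version of this conditioning and bounds the second moment of the likelihood ratio. Several ingredients have precedents:

- Second moments with constraints on fields appear in work on friendly bisections [MSS, DGZ].
- Comparing degrees with a mixture of independent variables is in the spirit of [MW].
- Deducing non-recovery from a second moment follows [BMNN].

Throughout, $\varphi$ and $\Phi$ are the standard normal density and distribution function. The constants $c,C>0$ are absolute and may change from line to line.

## 2. A Gaussian inequality

Let $R=\varphi/\Phi$, and fix
$$L=\tfrac52,\qquad\kappa=R(L)\in(0.01763,\,0.01764),\qquad\lambda=1.005+2\kappa,\qquad\nu=\lambda-\kappa .$$
Define
$$f_*(z)=\Phi(L)^{-1}e^{-\kappa z-\kappa^2/2}\,\mathbf 1\{z\ge-L-\kappa\}.$$
Then $f_*\varphi$ is the density of $N(-\kappa,1)$ conditioned to exceed $-L-\kappa$. Hence $\mathbb Ef_*(Z)=1$ and $\mathbb E Zf_*(Z)=0$ for a standard normal $Z$. Also $f_*<1.1$.

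For standard normals $Z,Z'$ with correlation $r$, and for $v\in\mathbb R^2$, put
$$\Gamma_f(r,v)=\mathbb E\,f(Z+\lambda r+v_1)\,f(Z'+\lambda r+v_2).$$
Finally, let
$$I(\rho)=\tfrac{1+\rho}2\log(1+\rho)+\tfrac{1-\rho}2\log(1-\rho)\ \ge\ \rho^2/2+\rho^4/12 .$$

**Lemma 3.** *There is a function $M:(-1,1]\to[-1,\infty)$ such that, with $p=(v_1+v_2)/2$,*
$$\Gamma_{f_*}(r,v)\le\exp\Big(M(r)+\frac{0.99\,p^2}{1+r}\Big),\tag{1}$$
*and, for $|\rho|\le1$,*
$$\frac{\lambda^2\rho^2}2+\frac{1+\rho}2M(\rho)+\frac{1-\rho}2M(-\rho)\le I(\rho)-3\cdot10^{-4}\rho^2.\tag{2}$$
*A term of weight zero in (2) is omitted.*

*Proof.* Take $|r|<1$ and $0\le\rho<1$. The other cases follow by continuity and symmetry. Write
$$h=L+\nu r,\qquad h'=h\sqrt{\tfrac{1-r}{1+r}},\qquad\Phi_2=\mathbb P(Z\le h,Z'\le h),\qquad K(r)=\frac{\varphi(h)\Phi(h')}{\Phi_2}.$$
Since $h>1.477$, we have $\Phi(h)>0.93$, $\varphi(h)<0.135$ and $h\varphi(h)<0.2$.

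A Gaussian change of measure gives
$$\Gamma_{f_*}(r,v)=\Phi(L)^{-2}e^{-2\kappa(\nu r+p)-\kappa^2r}\;\mathbb P(Z\le h+v_1,\ Z'\le h+v_2).$$
Gaussian distribution functions are log-concave. So $\log\Gamma_{f_*}$ lies below its tangent plane at $v=0$:
$$\log\Gamma_{f_*}(r,v)\le2\ell(\nu r)+J(r)+2(K(r)-\kappa)p,$$
where
$$\ell(x)=\log\frac{\Phi(L+x)}{\Phi(L)}-\kappa x,\qquad J(r)=\log\frac{\Phi_2}{\Phi(h)^2}-\kappa^2r .$$
Therefore (1) holds with
$$M(r)=2\ell(\nu r)+J(r)+(1+r)(K(r)-\kappa)^2/0.99 .$$
Since $\Phi_2\ge2\Phi(h)-1>0.86$, we have $M(r)\ge\log\Gamma_{f_*}(r,0)\ge-1$. We now bound the contributions of the three terms of $M$ to (2).

**The term $\ell$.** From $\log u\le u-1$ we get $\ell(x)\le\kappa\int_0^x(e^{-Lt-t^2/2}-1)\,dt$. Hence
$$\sum_\pm(1\pm\rho)\ell(\pm\nu\rho)\le2\kappa\int_0^{\nu\rho}\Big[-e^{-t^2/2}\sinh Lt+\rho\big(e^{-t^2/2}\cosh Lt-1\big)\Big]dt .$$
For $0\le t\le\nu$ we have $\sinh Lt\ge Lt(1+t^2)\ge Lt\,e^{t^2/2}$. Using $\sinh u\le ue^{u^2/6}$, we also have
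$$e^{-t^2/2}\cosh Lt-1\le2e^{-t^2/2}\sinh^2(Lt/2)\le\tfrac12L^2t^2e^{t^2/48}\le3.2\,t^2 .$$
Thus
$$\sum_\pm(1\pm\rho)\ell(\pm\nu\rho)\le-\kappa L\nu^2\rho^2+0.041\rho^4.\tag{3}$$

**The term $J$.** We use Plackett's classical identity
$$\Phi_2-\Phi(h)^2=\int_0^r\frac{e^{-h^2/(1+s)}}{2\pi\sqrt{1-s^2}}\,ds.\tag{4}$$
Note that $L^2-2L\nu<1.14$ and $1.04<\nu^2<1.05$.

For $r=\rho$, the number $w=L^2-h^2/(1+\rho)$ is at most $\rho(1.14-1.04\rho)\le0.32$. It follows that $e^w\le1+1.4\rho$. Using (4), $\Phi(h)\ge\Phi(L)$ and $\arcsin\rho\le\rho+0.58\rho^2$, we get
$$J(\rho)\le\kappa^2(e^w\arcsin\rho-\rho)\le2.8\kappa^2\rho^2 .$$
For $r=-\rho$, the number $w=h^2/(1-\rho)-L^2$ is at most $2.2\rho/(1-\rho)$. Using (4) and $\Phi(h)\le\Phi(L)$, we get
$$J(-\rho)\le\kappa^2\rho(1-e^{-w})\le2.2\kappa^2\rho^2/(1-\rho).$$
Therefore
$$\sum_\pm\tfrac{1\pm\rho}2J(\pm\rho)\le4\kappa^2\rho^2.\tag{5}$$

**The term $K$.** Since $(\log R)'=-t-R$,
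$$\log\frac\kappa{K(r)}=\int_L^h(t+R(t))\,dt+\log\frac{\Phi(h)}{\Phi(h')}+\log\frac{\Phi_2}{\Phi(h)^2}.\tag{6}$$
All three summands have the sign of $r$.

For $r=\rho$ they are bounded as follows.

- The first is at most $(L+\kappa)\nu\rho+\nu^2\rho^2/2\le2.58\rho+0.53\rho^2$.
- The second is at most $(1-h'/h)\log2\le\rho\log2$, by concavity of $\log\Phi$ on $[0,h]$.
- The third equals $J(\rho)+\kappa^2\rho\le0.002\rho$.

Their sum is at most $w=3.3\rho(1+\rho/6)$. Since $1-e^{-w}\le w/(1+w/2)$, this gives
$$(1+\rho)|K(\rho)-\kappa|\le3.3\kappa\rho .$$

For $r=-\rho$ their absolute values are bounded as follows.

- The function $t+R(t)$ is increasing, since its derivative is $\mathrm{Var}(Z\mid Z\le t)$. So the first is at most $(L+\kappa)\nu\rho\le2.58\rho$.
- Since $h'\le h/(1-\rho)$, we have $\Phi(h')-\Phi(h)\le\min\{0.2\rho/(1-\rho),\,0.07\}\le0.27\rho$. So the second is at most $0.3\rho$.
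- By (4), $1-\Phi_2/\Phi(h)^2\le R(h)^2\arcsin\rho\le0.034\rho$. So the third is at most $0.04\rho$.

Hence
$$(1-\rho)|K(-\rho)-\kappa|\le\kappa(1-\rho)(e^{3\rho}-1)\le\kappa(3\rho+1.5\rho^2),$$
because the remaining Taylor coefficients are nonpositive. Combining the two cases and using $\rho\le0.05+5\rho^2$,
$$\sum_\pm\frac{(1\pm\rho)^2(K(\pm\rho)-\kappa)^2}{1.98}\le\kappa^2(11\rho^2+24\rho^4).\tag{7}$$

**Conclusion.** By (3), (5) and (7), the left side of (2) minus $I(\rho)$ is at most
$$\Big(\frac{\lambda^2-1}2-\kappa L\nu^2+15\kappa^2\Big)\rho^2+\Big(0.041+24\kappa^2-\frac1{12}\Big)\rho^4 .$$
The first bracket is at most $0.04110-0.04609+0.00467<-3\cdot10^{-4}$. The second is negative. ∎

Next we smooth $f_*$.

**Lemma 4.** *For every $\epsilon>0$ there is a smooth $f:\mathbb R\to(0,2)$, with $f-1$ compactly supported, such that $\mathbb Ef(Z)=1$, $\mathbb EZf(Z)=0$, $(\log f)'\ge-\kappa-\epsilon$, and*
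$$|\Gamma_f(r,v)-\Gamma_{f_*}(r,v)|\le\epsilon(r^2+|v|^2)\qquad(|r|\le1,\ |v|\le6).$$

*Proof.* For large $j$ let
$$g_j(z)=\begin{cases}\min\{0,\,-j-\kappa(z+j)\}&z<-j,\\-j&-j\le z<-L-\kappa,\\\log f_*(z)&-L-\kappa\le z\le j,\\0&z>j.\end{cases}$$
This function has compact support, and $g_j(z)+\kappa z$ is nondecreasing. Convolve it with a smooth even probability density supported in $[-1/j,1/j]$, and exponentiate. The resulting functions are at most $1.1$ and have logarithmic derivative at least $-\kappa$. They equal $f_*$ on $[0,1]$ and converge to $f_*$ almost everywhere.

The two moment conditions therefore hold up to $o(1)$. Make them exact by adding an $o(1)$ linear combination of two fixed smooth functions supported in $(0,1)$. This changes the logarithmic derivative by $o(1)$. Call the result $f_j$.

By bounded convergence, $\Gamma_{f_j}\to\Gamma_{f_*}$ uniformly on the stated domain. For $|r|\le1/2$ the second derivatives also converge uniformly, as one sees by differentiating the Gaussian density. By the moment conditions, all these functions have value $1$ and gradient $0$ at the origin. Taylor's theorem near the origin, and uniform convergence away from it, give the claim for large $j$. ∎

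## 3. A weight function for Poisson degrees

For large $D$ put
$$\gamma=\lambda/\sqrt D,\qquad\alpha=D(1+\gamma)/2,\qquad\beta=D(1-\gamma)/2 .$$
For $a=(a_1,a_2)\in\{\pm1\}^2$ and $|r|\le1$, let
$$m_a(r)=\tfrac D4(1+\gamma a_1)(1+\gamma a_2)(1+ra_1a_2).$$
Let $W_a$ be independent Poisson variables with means $m_a(r)+u_a\sqrt{m_a(r)}$, where $u\in\mathbb R^4$ is any vector making these means nonnegative. For a bounded function $F$ on $\mathbb Z_{\ge0}^2$ define
$$\Psi(r,u)=\mathbb E\big[F(W_{++}+W_{+-},\,W_{-+}+W_{--})\;F(W_{++}+W_{-+},\,W_{+-}+W_{--})\big].$$
We write $F\otimes F$ for the integrand.

**Lemma 5.** *There are absolute constants $D_0,c_0>0$ such that for every $D\ge D_0$ there is $F:\mathbb Z_{\ge0}^2\to[c_0,3]$ with the following properties.*

*(a) For independent $X\sim\mathrm{Poi}(\alpha)$ and $Y\sim\mathrm{Poi}(\beta)$,*
$$\mathbb E[F(X,Y)\mid X+Y]=1,\qquad\mathbb E[XF(X,Y)\mid X+Y]=\mathbb E[X\mid X+Y].$$

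*(b) With $\kappa'=\kappa+10^{-6}$, for all $X,Y$,*
$$\frac{F(X+1,Y)}{F(X,Y)}\ge e^{-\kappa'/\sqrt D},\qquad\frac{F(X,Y+1)}{F(X,Y)}\le e^{\kappa'/\sqrt D}.$$

*(c) For all $r\in(-1,1]$ and all admissible $u$,*
$$\Psi(r,u)\le\exp\big(M(r)+10^{-4}r^2+0.499|u|^2\big).$$

*Proof.* Limits in this proof are as $D\to\infty$. Fix $f$ from Lemma 4 with $\epsilon=10^{-7}$. The compactly supported function $(f-1)\varphi$ has zero mass and zero first moment. It therefore equals $(\psi\varphi)''$ for a smooth compactly supported $\psi$. Equivalently,
$$f-1=(z-\partial_z)^2\psi .$$

**Construction.** Let $\omega=\sqrt{\alpha\beta/D}$. On the real $(X,Y)$-plane use the coordinates
$$z=\omega(X/\alpha-Y/\beta),\qquad y=(X+Y-D)/\sqrt D .$$
Let $\|g\|_j$ be the largest supremum norm of a partial derivative of $g$ in $(z,y)$ of order at most $j$. Define
$$T_+g(X,Y)=g(X+1,Y),\qquad T_-g(X,Y)=g(X,Y+1).$$
The shift $T_\pm$ moves $z$ by $\pm(1+o(1))/\sqrt D$ and $y$ by $1/\sqrt D$. Put
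$$\mathcal Ag=\omega\Big(\frac X\alpha T_+^{-1}g-\frac Y\beta T_-^{-1}g\Big)=z\,T_+^{-1}g+\frac Y\beta\,\omega\,(T_+^{-1}-T_-^{-1})g .$$

The points $(X-1,Y)$ and $(X,Y-1)$ have the same $y$, and the $z$-coordinate of the first is smaller by $1/\omega$. Also $Y/\beta=1+y/\sqrt D-\alpha z/(\omega D)$. Suppose a family $g_D$ has every norm $\|g_D\|_j$ bounded and is supported where $z=O(1)$ and $y=O(D^{1/4})$. Then $\mathcal Ag_D$ has the same properties, and by Taylor's theorem $\|\mathcal Ag_D-(z-\partial_z)g_D\|_j\to0$ for each $j$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write $\chi_D=\chi(yD^{-1/4})$ and set
$$F=1+\mathcal A^2\big(\psi(z)\chi_D\big).$$
Applying the previous paragraph twice gives
$$\|F-(1-\chi_D+\chi_Df(z))\|_j\to0\quad\text{for each }j.\tag{8}$$
So $c_0\le F\le3$ for large $D$. Moreover, $\partial_z\log F\ge-\kappa-\epsilon-o(1)$ and $\partial_y\log F=o(1)$, uniformly. This proves (b).

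**Proof of (a).** The Poisson identity $\mathbb E[Xg(X-1)]=\alpha\,\mathbb Eg(X)$ and its analogue for $Y$ give
$$\mathbb E[q\,\mathcal Ag]=\omega\,\mathbb E[g\,(T_+-T_-)q].$$
The operator $(T_+-T_-)^2$ annihilates every function $q=q_0(X+Y)+Xq_1(X+Y)$. So $F-1$ is orthogonal to all such functions, which is (a).

**Proof of (c).** If $|u|>3$, the claim follows from $\Psi\le9$ and $M\ge-1$. Otherwise put
$$s_a=u_a\sqrt{m_a(r)/D},\qquad v_i=\sum_aa_is_a .$$
Then $|s|\le|u|\le3$ and $|v|\le2|s|$. The Poisson means $m_a(r)+\sqrt D\,s_a$ are affine in $(r,s)$. We regard $\Psi$ and $\Gamma_f$ as functions of $(r,s)$ on the convex set $\Omega_D$ where $|r|\le1$, $|s|\le3$ and all means are nonnegative.

*First, $\Psi$ has value $1$ and gradient $0$ at the origin.* There, given $\sum_aW_a=k$, the vector $W$ counts the sign pairs in two independent sequences of $k$ i.i.d. signs, each positive with probability $\alpha/D$. By (a), weighting by $F\otimes F$ yields a probability measure. Under it the two sequences are still independent, and each is exchangeable with the same one-sign marginal as before. Hence $\Psi=1$ and $\mathbb E[(F\otimes F)(W_a/m_a-1)]=0$. The latter expression is the derivative of $\Psi$ in the mean of $W_a$.

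*Second, the Hessians of $\Psi$ and $\Gamma_f$ differ by $o(1)$, uniformly on $\Omega_D$.* Differentiating in a Poisson mean applies a forward difference to the integrand. So $\partial_{s_a}$ and $\partial_r$ act on $F\otimes F$, respectively, as
$$\sqrt D\,(T_{a_1}\otimes T_{a_2}-1)\qquad\text{and}\qquad\sum_am_a'(r)\,(T_{a_1}\otimes T_{a_2}-1)=B\otimes B-\lambda^2,$$
where
$$B=\tfrac{\sqrt D}2(T_+-T_-)+\tfrac\lambda2(T_++T_-).$$
By Gaussian integration by parts, the corresponding derivatives of $\Gamma_f$ act on $f(z)f(z')$ as
$$a_1\partial_z+a_2\partial_{z'}\qquad\text{and}\qquad(\partial_z+\lambda)(\partial_{z'}+\lambda)-\lambda^2 .$$
Apply any two of the discrete operators to $F\otimes F$. By (8), the result is uniformly bounded. On $|y|\le D^{1/4}/2$ it is uniformly within $o(1)$ of the result of applying the corresponding differential operators to $f(z)f(z')$.

Now take any convergent sequence of points of $\Omega_D$ with $D\to\infty$. The two arguments of $F\otimes F$ share the coordinate $y$, which is tight. By the central limit theorem, their coordinates $(z,z')$ converge in law to $(Z+\lambda r+v_1,\,Z'+\lambda r+v_2)$, evaluated at the limit point. Compactness gives the uniform convergence of the Hessians.

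Taylor's theorem on the segment from the origin, together with Lemma 4, now shows that for large $D$
$$\Psi(r,u)\le\Gamma_{f_*}(r,v)+5\epsilon(r^2+|u|^2).$$
Here $p=s_{++}-s_{--}$, so Cauchy–Schwarz gives $p^2\le(1+r)(1+\gamma^2)|u|^2/2$. Using (1) and $M\ge-1$,
$$\Psi(r,u)\le\exp\big(M(r)+0.495(1+\gamma^2)|u|^2+14\epsilon(r^2+|u|^2)\big).$$
This implies (c) for large $D$. ∎

## 4. The tilted block model

Let $N$ be large and even, and let $D_0\le D\le N$. We enlarge the absolute constant $D_0$ when needed. We work with multigraphs $A$ on $[N]$.

Under $P_0$ the multiplicities are independent Poisson variables, with mean $D/N$ for each pair and $D/(2N)$ for each loop. Call $\sigma\in\{\pm1\}^N$ *balanced* if its sum is zero. For balanced $\sigma$, the law $P_\sigma$ is obtained by multiplying these means by $1+\gamma\sigma_i\sigma_j$.

Let $X_i$ and $Y_i$ count the edges from $i$ to its own and to the other community. A loop counts twice in $X_i$. Define
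$$Q_\sigma(A)=\frac1{\mathcal Z}\,P_\sigma(A)\prod_{i=1}^NF(X_i,Y_i),\qquad\mathcal L_\sigma=\frac{dQ_\sigma}{dP_0}.$$
By symmetry, the normalizing constant $\mathcal Z$ does not depend on $\sigma$.

### 4.1 Monotonicity

**Lemma 6.** *Let $w_\pm=\frac DN(1\pm1.00499/\sqrt D)$ and $i\ne j$. Under $Q_\sigma$, given all other multiplicities, the probability that $A_{ij}\ge1$ is at least $1-e^{-w_+}$ if $\sigma_i=\sigma_j$. It is at most $1-e^{-w_-}$ if $\sigma_i\ne\sigma_j$.*

*Proof.* Let $q$ be the conditional law of $A_{ij}$. We have $\lambda-2\kappa'=1.004998$. If $\sigma_i=\sigma_j$, Lemma 5(b) gives, for large $D$,
$$\frac{(k+1)\,q(k+1)}{q(k)}\ge\frac DN(1+\gamma)e^{-2\kappa'/\sqrt D}\ge w_+ .$$
Hence $1=\sum_kq(k)\ge q(0)e^{w_+}$. If $\sigma_i\ne\sigma_j$, the same ratio is at most $\frac DN(1-\gamma)e^{2\kappa'/\sqrt D}\le w_-$, so $1\le q(0)e^{w_-}$. ∎

### 4.2 Comparison with independent degrees

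Let $p_\mu$ be the $\mathrm{Poi}(\mu)$ mass function, so that $\max_Sp_\mu(S)\le C/\sqrt{1+\mu}$. For a standard normal $\xi$, put $t=1+\xi/\sqrt\mu$ and $b_S=\mathbb E[\xi^S;\xi>0]$. Define
$$U_\mu(S)=\mathbb E\big[t^Se^{-\mu(t-1)};\,t>0\big]=e^{\mu/2}\mu^{-S/2}b_S.\tag{9}$$
The second equality follows by completing the square. We need two bounds:
$$\frac1{p_\mu(S)}\le C\sqrt{1+S}\;U_\mu(S)^2,\qquad\qquad U_\mu(S)\ge c\quad\text{if }\mu\ge4.\tag{10}$$

For the first, the recursion $b_{S+2}=(S+1)b_S$ gives $b_Sb_{S+1}=S!\,b_0b_1$. Cauchy–Schwarz gives $b_{S+1}\le\sqrt{S+1}\,b_S$. Thus $S!\le C\sqrt{1+S}\,b_S^2$, as required.

For the second, restrict (9) to $0\le\xi\le1$ if $S\ge\mu$, and to $-1\le\xi\le0$ otherwise. There the integrand is at least $t^\mu e^{-\mu(t-1)}\ge e^{-1}$.

Now partition $[N]$ into nonempty classes of sizes $n_a$. Consider a Poisson multigraph with mean $w_{ab}=w_{ba}>0$ for each pair with ends in classes $a$ and $b$, and half this mean for loops. Let $W_{ib}$ count the edge ends at $i$ whose other end is in class $b$. Put
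$$S_{ab}=\sum_{i\in a}W_{ib},\qquad\mu_{ab}=w_{ab}n_an_b .$$
In the *independent model*, the variables $W_{ib}$ for $i\in a$ are instead independent $\mathrm{Poi}(w_{ab}n_b)$ variables. The true law of $(W_{ib})$ has the following density with respect to the independent model:
$$\Delta=\prod_a2U_{\mu_{aa}}(S_{aa})\mathbf 1\{S_{aa}\text{ even}\}\;\prod_{a<b}\frac{\mathbf 1\{S_{ab}=S_{ba}\}}{p_{\mu_{ab}}(S_{ab})}.\tag{11}$$

To see this, note that in both models, given the totals, the $S_{ab}$ ends are allocated independently and uniformly to the vertices of class $a$. In the true model $S_{aa}/2\sim\mathrm{Poi}(\mu_{aa}/2)$ and $S_{ab}=S_{ba}\sim\mathrm{Poi}(\mu_{ab})$, independently. Finally, for even $S$,
$$p_{\mu/2}(S/2)/p_\mu(S)=e^{\mu/2}\mu^{-S/2}(S-1)!!=2U_\mu(S).$$

**Lemma 7.** $\mathcal Z\ge c$.

*Proof.* Apply (11) with the two communities as classes. This gives $\mathcal Z=\mathbb E_*\Delta$, where under $\mathbb P_*$ the pairs $(X_i,Y_i)$ are i.i.d. with density $F$ relative to $\mathrm{Poi}(\alpha)\otimes\mathrm{Poi}(\beta)$.

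Let $S$ and $T$ be the sums of the $X_i$ and of the $Y_i$ over one community, and let $\mu=N\beta/2$. The two communities are i.i.d., so (10) gives
$$\mathcal Z\ge c\sqrt\mu\,\sum_k\mathbb P_*(S\text{ even},\,T=k)^2 .$$
By Lemma 5(a) and $F\le3$, the variable $T$ has mean $\mu$ and variance at most $3\mu$. Since $F\ge c_0$, each parity of $X_i$ has probability at least $c_0/3$. So $\mathbb P_*(S\text{ even})\to1/2$ as $N\to\infty$, uniformly in $D$. By Chebyshev's inequality,
$$\mathbb P_*(S\text{ even},\,|T-\mu|\le5\sqrt\mu)\ge1/5 .$$
By Cauchy–Schwarz, the sum of squares is at least $\frac1{25}(10\sqrt\mu+1)^{-1}$. ∎

### 4.3 The second moment

**Lemma 8.** *For balanced $\sigma,\tau$ with overlap $\rho=\langle\sigma,\tau\rangle/N$,*
$$\mathbb E_{P_0}[\mathcal L_\sigma\mathcal L_\tau]\le C\big(1+N^6\mathbf 1\{|\rho|>\tfrac12\}\big)\exp\big(NI(\rho)-2\cdot10^{-4}N\rho^2\big).$$

*Proof.* Let $P_{\sigma,\tau}$ be obtained from $P_0$ by multiplying the means by $(1+\gamma\sigma_i\sigma_j)(1+\gamma\tau_i\tau_j)$. Multiplying Poisson likelihood ratios gives the exact identity
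$$\frac{dP_\sigma}{dP_0}\frac{dP_\tau}{dP_0}=e^{N\lambda^2\rho^2/2}\,\frac{dP_{\sigma,\tau}}{dP_0}.$$

Classify the vertices by $a=(\sigma_i,\tau_i)$, omitting empty classes. Class $a$ has size $n_a=N(1+r_a)/4$, where $r_a=\rho a_1a_2$. For $i$ in class $a$, the mean of $W_{ib}$ in the independent model for $P_{\sigma,\tau}$ is $m_{(a_1b_1,\,a_2b_2)}(r_a)$. With this indexing, the product of the two weights at $i$ is the integrand $F\otimes F$ of $\Psi$.

By (10) and (11),
$$\Delta\le C\,V\prod_{a,b}U_{\mu_{ab}}(S_{ab}),\qquad V=\prod_{a<b}\sqrt{1+S_{ab}}\;\mathbf 1\{S_{ab}=S_{ba}\},$$
where the first product is over ordered pairs. Expand each $U$ by (9), using $t_{ab}=1+\xi_{ab}/\sqrt{\mu_{ab}}$ with independent standard normals $\xi_{ab}$.

The factor $t_{ab}^{S_{ab}}e^{-\mu_{ab}(t_{ab}-1)}$ is the likelihood ratio that multiplies the means of the $W_{ib}$, $i\in a$, by $t_{ab}$. It changes such a mean $m$ to $m+\sqrt m\,\xi_{ab}/\sqrt{n_a}$. Write $\xi_a=(\xi_{ab})_b$, indexed as above and with zeros for empty classes. Using Lemma 7,
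$$\mathbb E_{P_0}[\mathcal L_\sigma\mathcal L_\tau]\le Ce^{N\lambda^2\rho^2/2}\;\mathbb E_\xi\Big[\widetilde{\mathbb E}_\xi[V]\prod_a\Psi\big(r_a,\xi_a/\sqrt{n_a}\big)^{n_a};\ \text{all }t_{ab}>0\Big].\tag{12}$$
Under $\widetilde{\mathbb E}_\xi$ the vertices are independent. Each has density $(F\otimes F)/\Psi\in[c_0^2/9,\,9/c_0^2]$ relative to the product Poisson law with the new means.

We claim that
$$\widetilde{\mathbb E}_\xi[V]\le C+CN^6(1+|\xi|)^3e^{-c\min_an_a}.\tag{13}$$

Put $c_1=c_0^2/18$. We may sample each vertex as follows. With probability $c_1$ it is *plain* and has exactly the product Poisson law. Otherwise it has another law, whose density relative to the product Poisson law is at most $C$.

There are at most six unordered pairs of distinct classes. Order each as $(a,b)$ with $t_{ab}\ge t_{ba}$. Products below run over these ordered pairs. In $V$ we may replace $\sqrt{1+S_{ab}}$ by $\sqrt{1+S_{ba}}$.

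Condition on the set of plain vertices. Each term in the expansion of $(1+S_{ba})^3$ involves at most three vertices. So the conditional expectation of $(1+S_{ba})^3$ is at most $C(1+\mu_{ab}t_{ba})^3$. By Hölder's inequality, the conditional expectation of $\prod\sqrt{1+S_{ba}}$ is at most
$$C\prod(1+\mu_{ab}t_{ba})^{1/2}.\tag{14}$$

Suppose at least a fraction $c_1/2$ of each class is plain. Condition further on the counts of all non-plain vertices and on the totals $S_{ba}$. The totals $S_{ab}$ are then independent shifted Poisson variables, with Poisson means at least $c_1\mu_{ab}t_{ab}/2$. All the equalities $S_{ab}=S_{ba}$ therefore hold with conditional probability at most $C\prod(1+\mu_{ab}t_{ab})^{-1/2}$. Since $t_{ab}\ge t_{ba}$, this cancels (14), and this case contributes at most $C$.

The remaining case has probability at most $4e^{-c\min_an_a}$, by the Chernoff bound. Since $\mu_{ab}\le N^2$, the bound (14) is at most $CN^6(1+|\xi|)^3$. This proves (13).

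If $|\rho|\le1/2$, then $\min_an_a\ge N/8$, and (13) is at most $C(1+|\xi|)^3$. For every $\rho$, Lemma 5(c) and (2) give
$$e^{N\lambda^2\rho^2/2}\prod_a\Psi\big(r_a,\xi_a/\sqrt{n_a}\big)^{n_a}\le\exp\big(NI(\rho)-2\cdot10^{-4}N\rho^2+0.499|\xi|^2\big).$$
The vector $\xi$ has at most $16$ coordinates, so $\mathbb E[(1+|\xi|)^3e^{0.499|\xi|^2}]\le C$. Substituting into (12) completes the proof. ∎

Let $Q$ be the joint law of a uniform balanced $\sigma$ and $A\sim Q_\sigma$. The likelihood ratio of its $A$-marginal with respect to $P_0$ is $\mathcal L=\operatorname{avg}_\sigma\mathcal L_\sigma$.

**Proposition 9.** *Uniformly over $D_0\le D\le N$, we have $\mathbb E_{P_0}\mathcal L^2\le C$. Moreover, every estimator $x(A)\in[-1,1]^N$ satisfies $\mathbb E_Q\langle x,\sigma\rangle^2=o(N^2)$.*

*Proof.* The overlap of two balanced vectors lies on a grid of spacing $4/N$. The proportion of pairs with overlap $\rho$ is
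$$\binom{N/2}{N(1+\rho)/4}^2\Big/\binom N{N/2}.$$
By Stirling's formula, this is at most $CN^{-1/2}e^{-NI(\rho)}$ for $|\rho|\le1/2$, and at most $CN^{1/2}e^{-NI(\rho)}$ for all $\rho$. Lemma 8 gives
$$\mathbb E_{P_0}\mathcal L^2\le CN^{-1/2}\sum_\rho e^{-cN\rho^2}+CN^8e^{-cN}\le C .$$

Fix $\eta>0$ and let $\mathcal W=\operatorname{avg}_{\sigma,\tau}\mathcal L_\sigma\mathcal L_\tau\mathbf 1\{|\rho|\ge\eta\}$. The same bounds give $\mathbb E_{P_0}\mathcal W\to0$.

Draw $A$ from $Q$, and draw $\sigma,\tau$ independently from the posterior given $A$. Since $\mathcal W\le\mathcal L^2$,
$$\mathbb P(|\rho|\ge\eta)=\mathbb E_{P_0}[\mathcal W/\mathcal L]\le\mathbb E_{P_0}\sqrt{\mathcal W}\to0 .$$
Thus $H=\mathbb E_Q[\sigma\sigma^{\mathsf T}\mid A]$ satisfies $\mathbb E\|H\|_F^2=N^2\,\mathbb E\rho^2=o(N^2)$. Finally,
$$\mathbb E_Q\langle x,\sigma\rangle^2=\mathbb E\,x^{\mathsf T}Hx\le N\,\mathbb E\|H\|_F=o(N^2).\qquad∎$$

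## 5. Proof of Theorem 1

Take $d_0=D_0$. Let $N$ be the least even integer that is at least $(1+10^{-6})n$, and put $D=-N\log(1-d/n)$. Then $D_0\le D\le N$ for large $n$.

For a multigraph $A$ on $[N]$, let $\pi(A)$ be the simple graph on $[n]$ whose edges are the pairs $i\ne j$ with $A_{ij}\ge1$. Under $P_0$, the graph $\pi(A)$ has exactly the law $G(n,d/n)$.

**The output law.** Given $\sigma\in\{\pm1\}^n$, choose a uniform balanced extension $\bar\sigma\in\{\pm1\}^N$. Draw $A\sim Q_{\bar\sigma}$ and let $G'=\pi(A)$. With probability $o(1)$ no balanced extension exists, and in that case the adversary does nothing.

**A monotone adversary can produce this law.** Since $d=o(n)$, the mean value theorem gives
$$-\log\Big(1-\frac{d(1\pm\theta)}n\Big)=\frac DN\big(1\pm\theta(1+o(1))\big).$$
Also
$$\theta\sqrt D\le\sqrt{1.01(1+10^{-6})}+o(1),\qquad\sqrt{1.01(1+10^{-6})}<1.00499 .$$
So for large $n$ we have $1-e^{-w_+}\ge d(1+\theta)/n$ and $1-e^{-w_-}\le d(1-\theta)/n$.

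Given $\bar\sigma$, reveal the pairs of $G'$ one at a time. By Lemma 6 and averaging, a pair inside a community is an edge with conditional probability at least $d(1+\theta)/n$. A pair between communities is an edge with conditional probability at most $d(1-\theta)/n$.

Use one fresh uniform variable for each pair to decide that pair in both $G$ and $G'$. Then $G$ has the block model law given $\sigma$. The graph $G'$ contains every edge of $G$ inside the communities and has no new edge between them. The adversary samples $G'$ from its conditional law given $(\sigma,G)$ in this coupling.

**Transferring Proposition 9.** Here $\sigma$ is uniform on $\{\pm1\}^n$, whereas under $Q$ it is the restriction of a uniform balanced vector. The conditional law of $(\bar\sigma,A)$ given $\sigma$ is the same in both cases. If $\sigma$ has $n_+$ positive entries, the ratio of its two probabilities is
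$$2^{-n}\binom N{N/2}\Big/\binom{N-n}{N/2-n_+}.$$
For each fixed $T$, Stirling's formula bounds this ratio by a constant depending only on $T$ when $|n_+-n/2|\le T\sqrt n$ and $n$ is large. The complementary event has probability at most $1/(4T^2)$. Therefore any sequence of events of $Q$-probability $o(1)$ has probability $o(1)$ in our construction.

For part 1, extend $x(\pi(A))$ by zeros to $[N]$ and apply Proposition 9. For part 2, let $E_n$ have probability $o(1)$ under $G(n,d/n)$. By Cauchy–Schwarz,
$$Q(\pi(A)\in E_n)\le\big(\mathbb E_{P_0}\mathcal L^2\cdot P_0(\pi(A)\in E_n)\big)^{1/2}\to0 .$$
Both conclusions transfer to $G'$ by the previous paragraph. ∎

## 6. Proof of Theorem 2

**Lower bound.** Suppose $(d,\theta)$ is hidden, with $\theta>0$, by a coupling $(G,G')$.

If $d'<d$, retain each pair with probability $d'/d$, using the same choices for both graphs. This gives a monotone coupling whose first graph has law $\mathrm{SBM}(n,d',\theta)$.

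If $d'>d$, add the same independent copy of $G(n,(d'-d)/n)$ to both graphs. The first graph now has independent edges given $\sigma$, with probabilities $(d'\pm d\theta)/n+O(n^{-2})$. For any fixed $0\le\theta'<d\theta/d'$ and large $n$, it can be obtained from $\mathrm{SBM}(n,d',\theta')$ by monotone changes.

In both cases the new output is a randomized function of $G'$, so recovery remains impossible. Hence, for all $d,d'>1$,
$$\Lambda(d')\ge\Lambda(d)\min\{d'/d,\ d/d'\}.$$
So $\Lambda$ is continuous on $(1,\infty)$. By the theorem of [MPW], its minimum on any compact subinterval exceeds $1$. Theorem 1 gives $\Lambda(d)\ge1.01$ for $d\ge d_0$. Together these prove the lower bound.

**Upper bound.** We combine the monotonicity of minimum bisection [FK] with a first moment bound as in [BMNN]. Suppose $d\theta^2>4\log2$. Choose $\eta>0$ with $\eta^2<\theta$ and $d(\theta-\eta^2)^2>4\log2$.

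Call $x\in\{\pm1\}^n$ *feasible* if $|\sum_ix_i|\le n^{2/3}$. With high probability $\sigma$ is feasible. Our estimator is a feasible $x$ that minimizes the cut in $G'$. Each monotone change leaves $\mathrm{cut}(x)-\mathrm{cut}(\sigma)$ unchanged or increases it. So it suffices to show that, with high probability, every feasible $x$ with $|\langle x,\sigma\rangle|\le\eta n$ has $\mathrm{cut}_G(x)>\mathrm{cut}_G(\sigma)$.

Condition on a feasible $\sigma$ and on the numbers of edges inside and between the communities. With high probability these numbers are $(1\pm\theta)dn/4+o(n)$. The two edge sets are then independent uniform samples without replacement.

Any such $x$ cuts at least a fraction $(1-\eta^2)/2-o(1)$ of the pairs of each kind. Its expected cut therefore exceeds $\mathrm{cut}_G(\sigma)$ by at least $(\theta-\eta^2)dn/4-o(n)$. There are $dn/2+o(n)$ edges in total. Hoeffding's exponential moment bound, which also holds without replacement [Hoe], gives
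$$\mathbb P\big(\mathrm{cut}_G(x)\le\mathrm{cut}_G(\sigma)\big)\le\exp\big(-(\theta-\eta^2)^2dn/4+o(n)\big)=o(2^{-n}).$$
By a union bound, the estimator has $|\langle x,\sigma\rangle|>\eta n$ with high probability, against every monotone adversary. So $(d,\theta)$ is not hidden. ∎
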